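\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A Miura transformation and asymptotic stability of gray solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Holmer and Malik have shown that a small energy-space perturbation of a gray
soliton of the one-dimensional Gross--Pitaevskii equation has time-integrable
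local energy and tends to zero strongly on bounded intervals. We give a short
proof of their theorem. A change of variables of Miura type sends the solitons
to zero, and sends each nearby solution to an exact small solution of the
Kaup--Boussinesq system. The energy of that system gives orbital control, one
virial identity gives the spacetime bound, and a Riccati equation returns both
estimates to the perturbation. The same Riccati equation, at an imaginary value
of its parameter, controls the high frequencies. The proof needs no spectral
coercivity, regularized variable, or machine computation. The only result
about the equation that it quotes is local well-posedness.
\end{abstract}
\maketitle

\section{Introduction}
The Gross--Pitaevskii equation on the line,
\begin{equation}\label{E:GP}
iu_t+u_{xx}+2(1-|u|^2)u=0,\qquad |u|\to1\ \text{ as }|x|\to\infty,
\end{equation}
has the traveling waves $q_\beta(x-2t\sin\beta)$, where
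\[
q_\beta=W_\beta+i\sin\beta,\qquad W_\beta(y)=\cos\beta\tanh(y\cos\beta).
\]
For $0<|\beta|<\pi/2$ they have no zeros and are called gray solitons.
A solution without zeros is described by its hydrodynamic pair
\begin{equation}\label{E:hydro}
V=(\eta,\nu),\qquad \eta=1-|u|^2,\qquad \nu=-\Im(u_x/u).
\end{equation}
The pair belonging to $q_\beta$ is $Q_\beta=(\eta_\beta,\nu_\beta)$, with
\begin{equation}\label{E:profile}
\eta_\beta=W_\beta'=\cos^2\beta-W_\beta^2,\qquad
\nu_\beta=\frac{\sin\beta\;\eta_\beta}{1-\eta_\beta}.
\end{equation}
We measure pairs in $\X=H^1(\mathbb R)\times L^2(\mathbb R)$ and write
$\sigma(F_1,F_2)=(F_2,F_1)$. Near the soliton family, an angle $\beta$, a center
$a$, and a perturbation $\eps=(\eps_1,\eps_2)$ are selected by
\begin{equation}\label{E:orth}
V(\cdot+a)=Q_\beta+\eps,\qquad
\langle\eps,\sigma Q_\beta\rangle=\langle\eps,Q_\beta'\rangle=0,
\end{equation}
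where the brackets denote the $L^2$ pairing. This paper gives a new proof of
the following result of Holmer and Malik \cite[Theorem~1.1]{HM}.

\begin{theorem}[Spacetime bounds and asymptotic stability]\label{T:main}
Let $I\subset(0,\pi/2)$ be a compact interval and $\beta_0$ an interior point of
$I$. Put $A=4/\cos\beta_0$. There are $\delta_0,C>0$ with the following
property. If
\[
\|V(0)-Q_{\beta_0}(\cdot-a_0)\|_\X\le\delta\le\delta_0
\]
for some $a_0\in\mathbb R$, then the solution exists for all time and never
vanishes. The conditions \eqref{E:orth} determine $C^1$ functions
$\beta(t)\in I$ and $a(t)$, and
\begin{gather}
\sup_{t\ge0}\|\eps(t)\|_\X^2+\int_0^\infty\!\!\int_{\mathbb R}\sech^2(y/A)
\bigl((\partial_y\eps_1)^2+\eps_1^2+\eps_2^2\bigr)\,dy\,dt\le C\delta^2,
\label{E:main1}\\
\int_0^\infty|\dot\beta|\,dt+\int_0^\infty|\dot a-2\sin\beta|^2\,dt
\le C\delta^2.\label{E:main2}
\end{gather}
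As $t\to\infty$, the angle $\beta(t)$ has a limit $\beta_\infty\in I$ with
$|\beta_\infty-\beta(0)|\le C\delta^2$, and for each $R>0$
\begin{equation}\label{E:main3}
\|\eps_1(t)\|_{H^1(-R,R)}+\|\eps_2(t)\|_{L^2(-R,R)}\to0,\qquad
\dot a(t)\to2\sin\beta_\infty.
\end{equation}
Consequently $V(\cdot+a(t),t)\to Q_{\beta_\infty}$ in
$H^1_{\rm loc}\times L^2_{\rm loc}$, and $\eps(t)\rightharpoonup0$ in $\X$.
The same statements hold for $I\subset(-\pi/2,0)$.
\end{theorem}

The proof also identifies $\beta_\infty$ in terms of the initial datum and shows
that $a(t)=2t\sin\beta_\infty+o(\sqrt t)$; see Corollary~\ref{C:speed}.

\subsection{Stability of dark solitons: earlier work}
Orbital stability of gray solitons is due to Lin \cite{Lin}. B\'ethuel, Gravejat
and Smets \cite{BGS15} proved asymptotic stability in the weak topology of $\X$.
They extract a limiting solution, localize it with the momentum monotonicity of
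\cite{BGS14}, and classify it by a Liouville theorem. Gravejat and Smets
\cite{GS} treated the black soliton $q_0$. Kowalczyk and Martel \cite{KM}
reproved both Liouville theorems by factoring the linearized operator. For
decaying perturbations, the inverse scattering method of Zakharov and Shabat
\cite{ZS} was applied by G\'erard and Zhang \cite{GZ} and by Cuccagna and
Jenkins \cite{CJ}.

The bounds \eqref{E:main1}--\eqref{E:main2} on the time integrals and the strong
limit in \eqref{E:main3} were first obtained in \cite{HM}. That proof couples a
virial estimate for $\eps$ with a second one for a localized and smoothed image
of $\eps$ under the Hessian. Positivity of the second virial form is reduced to
the signs of several thousand Bernstein coefficients, which are checked by exact
computer arithmetic. Strong convergence is then deduced from the conserved
energies of Koch and Liao \cite{KL}. The argument below uses none of these
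ingredients, nor the coercivity of the Hessian.

\subsection{The Miura structure and the virial estimate}
We write a solution near the soliton family as
\begin{equation}\label{E:ansatz}
u=e^{i\varphi}\bigl(w+i(s-p)\bigr),\qquad \varphi_x=2p.
\end{equation}
Here $s$ is a real number, $w$ is a real kink, and $p$ is small in $H^1$. We then
define $k$ by the Riccati relation
\begin{equation}\label{E:Riccati}
k=w_x+w^2+(s-p)^2-1.
\end{equation}
A soliton has $p=k=0$, whatever its center and speed. Substitution in
\eqref{E:GP} shows that $s$ is independent of time and that
\begin{equation}\label{E:KB}
p_t+(k+2p^2)_x=0,\qquad k_t+\bigl(4(1+k)p-p_{xx}\bigr)_x=0.
\end{equation}
This is the Kaup--Boussinesq system \cite{Kaup}, with the well-posed sign of the
dispersion. It contains no profile and no modulation parameter. Its linear waves
travel with speed at least $2$, while the soliton is slower. For this reason the
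localized momentum of a small solution is monotone along the path of the soliton,
and the proof amounts to the inequality $\frac12k^2+2p^2\ge2|kp|$. To return to
$\eps$, we solve \eqref{E:Riccati} for $w$.

The closest earlier work is \cite{KM}. To first order, and up to normalization,
$p$ and $k$ are linear combinations of the transformed unknowns $\partial_xw_2$
and $w_1$ of that paper, and our virial functional corresponds to theirs.
Kowalczyk and Martel anticipated both a link with integrability and a direct
proof of asymptotic stability. Making the transformation exact removes the
nonlinear and modulation errors from their transformed system.

The overall scheme comes from the KdV theory of Merle and Vega \cite{MV} and of
Buckmaster and Koch \cite{BK}, where Miura maps connect a soliton, a kink, and
the zero solution. B\"acklund transformations play a similar role in
\cite{MP,AMP}. Differential substitutions linking the cubic Schr\"odinger
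equation, the Kaup system, and their modified forms are classical
\cite{JM,Kup,PSLL}, and we claim no novelty for the algebra. Virial estimates for
small solutions of related Boussinesq systems appear in \cite{KMPP}. The idea of
obtaining \eqref{E:main3} from uniform control of Fourier tails is taken from
\cite{HM}. We prove that control by an elementary version of the
large-parameter conservation laws of \cite{KVZ,KT,KL}.

\subsection{Scope of the method}
The passage to \eqref{E:KB} depends on the exact form of \eqref{E:GP}. It does not
supply the virial estimates of \cite{HM} that are used for a forced equation in
\cite{HM2}. As in \cite{HM}, no uniformity is claimed as $\beta_0$ approaches $0$
or $\pi/2$.

\subsection{Organization}
Section~\ref{S:mod} sets up the modulation. Section~\ref{S:Miura} constructs the
variables \eqref{E:ansatz} at a fixed time and bounds $\eps$ by $(p,k)$.
Section~\ref{S:KB} derives \eqref{E:KB} and its virial inequality.
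Section~\ref{S:close} proves \eqref{E:main1}--\eqref{E:main2}, and
Section~\ref{S:asym} proves the limits.

\subsection{Use of AI}
The proof and the text were produced by an AI system. No step rests on numerical
or symbolic software.

\section{Hydrodynamics and modulation}\label{S:mod}
The material in this section is standard; compare \cite{BGS15,HM}. Throughout,
\[
\chi(y)=\sech(y/A),\qquad
\|F\|_\chi^2=\int\chi^2\bigl((F_1')^2+F_1^2+F_2^2\bigr).
\]
For $\beta$ near $\beta_0$, the profile $Q_\beta$ and each of its derivatives in
$y$ and $\beta$ is $O(\chi^2)$. We work in the open tube
\[
\T=\{V\in\X:d(V)<\rho\},\qquad
d(V)=\inf_{b\in\mathbb R}\|V(\cdot+b)-Q_{\beta_0}\|_\X.
\]
The radius $\rho=\rho(\beta_0,I)$ will be decreased finitely many times. It is
always so small that $1-\eta\ge\frac12\sin^2\beta_0$ on $\T$. Constants $C$ depend
on $\beta_0$ but not on $\rho$.

\subsection{Hamiltonian form and the Cauchy problem}
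In the variables \eqref{E:hydro}, equation \eqref{E:GP} reads
\begin{equation}\label{E:HGP}
V_t=-2\sigma\partial_xH'(V),\qquad
H(V)=\int\frac{\eta_x^2}{8(1-\eta)}+\frac{(1-\eta)\nu^2}2+\frac{\eta^2}2.
\end{equation}
We quote the following theorem of Mohamad \cite{Moh}. It is stated in
\cite[Theorem~1]{BGS14}, up to a rescaling and the sign of $\nu$.

\begin{theorem}[Local well-posedness]\label{T:LWP}
Let $n\ge0$ be an integer and $\X^n=H^{n+1}\times H^n$. A datum in $\X^n$ with
$\max\eta<1$ generates a unique maximal solution $V\in C([0,T_*),\X^n)$ of
\eqref{E:HGP} with $\max\eta(t)<1$. If $T_*<\infty$, then $\max\eta(t)\to1$ as
$t\to T_*$. For $T<T_*$, the flow map is defined and continuous from a
neighborhood of the datum in $\X^n$ to $C([0,T],\X^n)$.
\end{theorem}

Each such $V$ is the pair \eqref{E:hydro} of a solution $u$ of \eqref{E:GP},
unique up to a constant phase. We call a solution \emph{regular} if it is
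continuous in $\X^2$. By \eqref{E:HGP}, it is then $C^1$ in $\X$.

Two identities for the profiles will be needed:
\begin{equation}\label{E:Q-identities}
H'(Q_\beta)=\sin\beta\;\sigma Q_\beta,\qquad
\langle\partial_\beta Q_\beta,\sigma Q_\beta\rangle=-4\cos^2\beta.
\end{equation}
The first is \eqref{E:HGP} for the traveling wave, integrated once. For the
second, note that $\int\eta_\beta=2\cos\beta$, and that $\int\nu_\beta=\pi-2\beta$
is the total decrease of $\arg q_\beta$. Since
$\eta_\beta\nu_\beta=\nu_\beta-\sin\beta\,\eta_\beta$, we have
$\int\eta_\beta\nu_\beta=\pi-2\beta-\sin2\beta$. Now differentiate in $\beta$.

\subsection{The parameters and their equations}
\begin{lemma}[Choice of parameters]\label{L:mod}
There is a smooth map $V\mapsto(\beta,a)$ from $\T$ to $I\times\mathbb R$ for
which \eqref{E:orth} holds and
\begin{equation}\label{E:mod-size}
|\beta-\beta_0|+\|\eps\|_\X\le Cd(V).
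\end{equation}
There is $\rho_1>0$, independent of $\rho$, such that
$|\alpha-\beta_0|+|b|\le\rho_1$ implies
\begin{equation}\label{E:mod-compare}
|\beta-\alpha|+|b|\le C\|V(\cdot+a)-Q_\alpha(\cdot-b)\|_\chi.
\end{equation}
Along a solution in $\T$, the functions $\beta(t)$ and $a(t)$ are $C^1$.
\end{lemma}
\begin{proof}
Define
\[
\Phi(V,\alpha,b)=\bigl(\langle V(\cdot+b)-Q_\alpha,\sigma Q_\alpha\rangle,\
\langle V(\cdot+b)-Q_\alpha,Q_\alpha'\rangle\bigr).
\]
Moving the translation to the profiles shows that $\Phi$ is smooth. It vanishes
at $(Q_{\beta_0},\beta_0,0)$. By \eqref{E:Q-identities} and parity, its Jacobian
in $(\alpha,b)$ at that point is
$\operatorname{diag}(4\cos^2\beta_0,\|Q_{\beta_0}'\|_2^2)$. Hence, for some
$\rho_1>0$ and all $V$ near $Q_{\beta_0}$, the map $\Phi(V,\cdot,\cdot)$ is
uniformly bi-Lipschitz on $\{|\alpha-\beta_0|+|b|\le\rho_1\}$ and has exactly one
zero there. The zero is a smooth Lipschitz function of $V$.

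Given $V\in\T$, apply this to a translate of $V$ within distance $\rho$ of
$Q_{\beta_0}$. Two such translates differ by a shift that tends to zero with
$\rho$, so by uniqueness they produce the same $(\beta,a)$. The Lipschitz bound
gives \eqref{E:mod-size}. Since $\Phi(V(\cdot+a),\beta,0)=0$, the left side of
\eqref{E:mod-compare} is at most $C|\Phi(V(\cdot+a),\alpha,b)|$. The decay of the
profiles then gives \eqref{E:mod-compare}.

A solution of \eqref{E:HGP} is $C^1$ in time with values in
$H^{-2}\times H^{-2}$. Thus $\Phi(V(t),\alpha,b)$ is $C^1$ in $(t,\alpha,b)$, and
the implicit function theorem gives the last claim.
\end{proof}

\begin{lemma}[Derivatives of the parameters]\label{L:ODE}
Along a solution in $\T$,
\begin{equation}\label{E:ODE}
|\dot\beta|+|\dot a-2\sin\beta|^2\le C\|\eps\|_\chi^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $Q=Q_\beta$, $U=Q+\eps$, $v=\dot a-2\sin\beta$, and
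$Z(U)=H(U)-\sin\beta\int U_1U_2$. In the moving frame, \eqref{E:HGP} becomes
$U_t=vU_y-2\sigma\partial_yZ'(U)$. For $F=\sigma Q$ and $F=Q'$, differentiation of
$\langle\eps,F\rangle=0$ gives
\begin{equation}\label{E:ODE-system}
\dot\beta\bigl(\langle\partial_\beta Q,F\rangle-\langle\eps,\partial_\beta F\rangle\bigr)
-v\bigl(\langle Q',F\rangle-\langle\eps,F'\rangle\bigr)
=2\langle Z'(U),\sigma F'\rangle.
\end{equation}
If $\ell(\eta,\eta',\nu)$ is the density of $Z$, then
$\langle Z'(U),G\rangle=\int\nabla\ell\cdot(G_1,G_1',G_2)$. The entries of
$\nabla\ell$ are polynomials of degree at most two in $(\eta',\nu)$, with
coefficients smooth in $\eta<1$. Their first-order Taylor remainders at $Q$ are
therefore bounded pointwise by $C((\eps_1')^2+\eps_1^2+\eps_2^2)$. As $Z'(Q)=0$,
\[
\langle Z'(U),\sigma F'\rangle
=\langle\eps,Z''(Q)\sigma F'\rangle+O(\|\eps\|_\chi^2).
\]
The linear term is $O(\|\eps\|_\chi)$. It vanishes for $F=\sigma Q$, because the
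$y$ derivative of $Z'(Q)=0$ is $Z''(Q)Q'=0$. By \eqref{E:Q-identities} and parity,
the two equations \eqref{E:ODE-system} now yield
\[
|\dot\beta|\le C\|\eps\|_\chi(|\dot\beta|+|v|)+C\|\eps\|_\chi^2,\qquad
|v|\le C\|\eps\|_\chi(|\dot\beta|+|v|)+C\|\eps\|_\chi.
\]
Since $\|\eps\|_\chi\le C\rho$, their sum gives
$|\dot\beta|+|v|\le C\|\eps\|_\chi$. Insert this in the first inequality.
\end{proof}

\section{The Miura variables and recovery of the perturbation}\label{S:Miura}
Time plays no role in this section. For
$(\alpha,f,p)\in\mathbb R\times H^1\times H^1$ near $(\beta_0,0,0)$, put
\[
s=\sin\alpha,\qquad w=W_\alpha+f,\qquad z=w+i(s-p)=q_\alpha+f-ip.
\]
When $\varphi'=2p$, the hydrodynamic pair of $e^{i\varphi}z$ is
\begin{equation}\label{E:M}
\mathcal M(\alpha,f,p)=\bigl(1-|z|^2,\ -2p-\Im(z'/z)\bigr).
\end{equation}
In particular $\mathcal M(\alpha,0,0)=Q_\alpha$.

\begin{lemma}[Miura coordinates]\label{L:chart}
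The map $\mathcal M$ is a smooth diffeomorphism from a neighborhood of
$(\beta_0,0,0)$ onto a neighborhood of $Q_{\beta_0}$ in $\X$. If
$U=\mathcal M(\alpha,f,p)$ lies in $\X^2$, then $f$ and $p$ lie in $H^3$ and depend
continuously on $U\in\X^2$.
\end{lemma}
\begin{proof}
The map is smooth because $H^1$ is an algebra, $|z|$ is bounded below, and
$q_\alpha\in W^{1,\infty}$ and $q_\alpha'=1-|q_\alpha|^2\in H^1$ depend smoothly on
$\alpha$. We compute its differential at $(\beta_0,0,0)$, omitting the subscript
$\beta_0$. Multiplication by $q$ is an isomorphism of $H^1(\mathbb R;\mathbb C)$.
So the increments $(\tilde f,\tilde p)$ of $(f,p)$ can be parametrized by real
$g,\omega\in H^1$ through
\[
\tilde f-i\tilde p=q\Bigl(-\frac g{2|q|^2}+i\omega\Bigr),
\qquad\text{so that}\qquad \tilde p=\frac{sg}{2|q|^2}-W\omega.
\]
The corresponding increment of $\mathcal M$ is
\begin{equation}\label{E:DM}
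\Bigl(g,\ (2W-\partial_y)\omega-\frac{sg}{|q|^2}\Bigr).
\end{equation}
By \eqref{E:profile},
\[
\|(2W-\partial_y)\omega\|_2^2=\|\omega'\|_2^2+\int(4W^2+2W')\omega^2
\ge\|\omega'\|_2^2+2\cos^2\beta_0\|\omega\|_2^2.
\]
Thus $2W-\partial_y:H^1\to L^2$ is injective with closed range. The kernel of its
adjoint $2W+\partial_y$ is spanned by $\eta_{\beta_0}$. Hence \eqref{E:DM} is an
isomorphism onto the hyperplane of those $F\in\X$ for which
\[
0=\int\eta_{\beta_0}\Bigl(F_2+\frac{sF_1}{|q|^2}\Bigr)=\langle F,\sigma Q\rangle.
\]
The remaining derivative $\partial_\alpha\mathcal M=\partial_\beta Q$ is
transverse to this hyperplane by \eqref{E:Q-identities}. The inverse function
theorem applies. For the last assertion, use twice the identity
\[
z'=-z\Bigl(\frac{U_1'}{2(1-U_1)}+i(U_2+2p)\Bigr).
\]
It gives first $z'\in H^1$, hence $p\in H^2$, and then $z'\in H^2$.
\end{proof}

For $V\in\T$ with center $a$, define
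\[
(\alpha,f,p)=\mathcal M^{-1}\bigl(V(\cdot+a)\bigr),\qquad K=(p,k),
\]
where $k$ is given by \eqref{E:Riccati}. Since
$W_\alpha'+W_\alpha^2=1-s^2$, that relation can be written
\begin{equation}\label{E:Riccati-f}
f'+(2W_\alpha+f)f=k+2sp-p^2.
\end{equation}
So $V\mapsto(\alpha,K)$ is continuous from $\T$ to $\mathbb R\times\X$. By
\eqref{E:mod-size} and Lemma~\ref{L:chart},
\begin{equation}\label{E:K-size}
|\alpha-\beta_0|+\|f\|_{H^1}+\|K\|_\X\le Cd(V).
\end{equation}
Conversely, $K$ controls the perturbation both globally and locally.

\begin{lemma}[Recovery of the perturbation]\label{L:recovery}
For every $V\in\T$,
\begin{equation}\label{E:recovery}
\|\eps\|_\X\le C\|K\|_\X,\qquad |\beta-\alpha|+\|\eps\|_\chi\le C\|K\|_\chi.
\end{equation}
\end{lemma}
\begin{proof}
Let $m$ be either $1$ or $\chi$, and let $\|\cdot\|_m$ stand for $\|\cdot\|_\X$ or
$\|\cdot\|_\chi$ accordingly. The function $w$ has limits $\pm\cos\alpha$ at
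$\pm\infty$, so it has a zero $b$. From $|W_\alpha(b)|=|f(b)|\le C\rho$ we get
$|b|\le C\rho$. Put $h=w-W_\alpha(\cdot-b)$. Then $\|h\|_\infty\le C\rho$ and, as
in \eqref{E:Riccati-f},
\begin{equation}\label{E:h}
h'+\bigl(2W_\alpha(\cdot-b)+h\bigr)h=g,\qquad h(b)=0,\qquad g=k+2sp-p^2.
\end{equation}
An integrating factor gives
\[
h(y)=\int_b^y\frac{\cosh^2((x-b)\cos\alpha)}{\cosh^2((y-b)\cos\alpha)}
\exp\Bigl(-\int_x^yh\Bigr)g(x)\,dx.
\]
For $x$ between $b$ and $y$, the kernel is at most
$4e^{-(2\cos\alpha-C\rho)|x-y|}$, and $m(y-b)\le m(x-b)$. The weights $m(\cdot-b)$
and $m$ are comparable. Young's inequality, followed by \eqref{E:h}, therefore
gives
\[
\|mh\|_2+\|mh'\|_2\le C\|mg\|_2\le C\|K\|_m.
\]
Now $z=q_\alpha(\cdot-b)+h-ip$, and both $z$ and $1/z$ are bounded. By
\eqref{E:M}, the difference $F=V(\cdot+a)-Q_\alpha(\cdot-b)$ satisfies
\[
|F_1|+|F_1'|+|F_2|\le C\bigl(|h|+|h'|+|p|+|p'|\bigr)
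\]
pointwise. Hence $\|F\|_m\le C\|K\|_m$, and \eqref{E:mod-compare} gives
$|\beta-\alpha|+|b|\le C\|K\|_\chi$. Both bounds on $\eps$ follow from
$\eps=F+Q_\alpha(\cdot-b)-Q_\beta$.
\end{proof}

\section{The transformed system and its virial}\label{S:KB}
In this section $V$ is a regular solution that stays in $\T$ on $[0,T]$. By
Lemmas~\ref{L:mod} and~\ref{L:chart}, $\alpha(t)$ is $C^1$ and
$f,p\in C^1_tH^1\cap C_tH^3$. This is enough for all the computations below. In
evolution equations we regard $w,z,p,k$ as functions of $x=y+a(t)$ and take
$\partial_t$ at fixed $x$. The symbol $K(t)$ always denotes the pair as a function
of $y$.

\subsection{Derivation of the system}
We state the underlying identity for complex $s$, since it is used again in
Section~\ref{S:asym}.

\begin{lemma}[Miura identity]\label{L:Miura}
Let $s\in\mathbb C$ be constant. Suppose that $w,p,k$ satisfy \eqref{E:Riccati}
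and the first equation of \eqref{E:KB}. Then
\begin{equation}\label{E:Miura}
k_t+\bigl(4(1+k)p-p_{xx}\bigr)_x=(\partial_x+2w)\mathcal R,\qquad
\mathcal R=w_t-\bigl(p_x-2(s+p)w\bigr)_x.
\end{equation}
\end{lemma}
\begin{proof}
Put $Y=w_x+w^2=1+k-(s-p)^2$. Expansion of the left side verifies the classical
factorization
\[
(\partial_x+2w)\partial_x(\partial_x-2w)=\partial_x^3-4Y\partial_x-2Y_x.
\]
Apply it to the function $s+p$. Since $Y_x=k_x+2(s-p)p_x$, the result is
\[
(\partial_x+2w)(w_t-\mathcal R)=p_{xxx}-4(1+k)p_x-2(s+p)k_x-8(s-p)pp_x.
\]
The equation for $p$ gives
\[
-2(s-p)p_t=2(s-p)k_x+8(s-p)pp_x.
\]
Add these two identities and use $k_t=(\partial_x+2w)w_t-2(s-p)p_t$.
\end{proof}

\begin{proposition}[The transformed system]\label{P:KB}
The angle $\alpha$ is constant in time, and $(p,k)$ solves \eqref{E:KB}.
\end{proposition}
\begin{proof}
By \eqref{E:M} we have $|u|=|z|$ and $\Im(u_x/u-z_x/z)=2p$. Hence
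$u=e^{i\varphi}z$, where $\varphi$ is a real $C^1$ function with $\varphi_x=2p$.
At each time $\varphi_t=\Im(u_t/u-z_t/z)$ is bounded in $x$, and so is
\[
D=\varphi_t+2k+4p^2.
\]
Insert $u=e^{i\varphi}z$ in \eqref{E:GP} and use $1-|z|^2=w_x-k$. This gives
\[
iz_t+z_{xx}+4ipz_x+2(w_x+ip_x)z=Dz.
\]
Because $k_x=w_{xx}+2ww_x-2(s-p)p_x$, the real and imaginary parts are
\begin{equation}\label{E:real-imag}
p_t+(k+2p^2)_x-\dot s=wD,\qquad \mathcal R=(s-p)D.
\end{equation}
The first equation says that $D_x-2wD=2\dot s$. Equivalently,
\[
(\Omega D)_x=2\dot s\,\Omega,\qquad \Omega=\exp\Bigl(-2\int_0^xw\Bigr).
\]
The function $\Omega$ is positive. It decays exponentially in both directions,
since $w\to\pm\cos\alpha$ as $x\to\pm\infty$. Integration over the line gives
$\dot s=0$. Then $\Omega D$ is constant in $x$ and tends to zero, so $D=0$. Now
\eqref{E:real-imag} gives the first equation of \eqref{E:KB} together with
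$\mathcal R=0$, and Lemma~\ref{L:Miura} gives the second.
\end{proof}

\subsection{Energy and localized momentum}
Let $\psi(y)=A\tanh(y/A)$, so that $\psi'=\chi^2$, and define
\[
E(K)=\int\tfrac12(p')^2+2(1+k)p^2+\tfrac12k^2,\qquad
\mathcal I(K)=\int\psi\,kp\,dy.
\]
On $\T$ we have $\|p\|_\infty\le C\rho$ by \eqref{E:K-size}, and hence
\begin{equation}\label{E:E-size}
\tfrac14\|K\|_\X^2\le E(K)\le3\|K\|_\X^2,\qquad |\mathcal I(K)|\le A\|K\|_\X^2.
\end{equation}

\begin{proposition}[Conservation and virial inequality]\label{P:virial}
With $\lambda=1-\sin\beta_0$,
\begin{equation}\label{E:virial}
\frac d{dt}E(K)=0,\qquad \frac d{dt}\mathcal I(K)\ge\frac\lambda8\|K\|_\chi^2.
\end{equation}
\end{proposition}
\begin{proof}
The fluxes $J_1=k+2p^2$ and $J_2=4(1+k)p-p_{xx}$ in \eqref{E:KB} are the
variational derivatives of $E$ in $k$ and $p$, respectively. Thus
$\dot E=-\int(J_1J_2)_x=0$. The system also gives
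\[
(kp)_t+\bigl(\tfrac12k^2+2p^2+\tfrac32p_x^2+4kp^2\bigr)_x=\tfrac12(p^2)_{xxx}.
\]
Multiplying by $\psi(x-a(t))$ and integrating, we obtain
\[
\dot{\mathcal I}=\int\chi^2\bigl(\tfrac12k^2+2p^2-\dot a\,kp+\tfrac32p_y^2+4kp^2\bigr)\,dy
-\frac12\int\psi'''p^2\,dy.
\]
For small $\rho$, \eqref{E:mod-size} and \eqref{E:ODE} give
$|\dot a|\le2-\lambda$. Since $\frac12k^2+2p^2\ge2|kp|$, it follows that
\[
\tfrac12k^2+2p^2-\dot a\,kp\ge\lambda\bigl(\tfrac14k^2+p^2\bigr).
\]
The choice $A=4/\cos\beta_0$ gives
$\frac12\psi'''\le2A^{-2}\chi^2\le\frac\lambda4\chi^2$. Finally,
$|4kp^2|\le\frac\lambda8(k^2+p^2)$ once $\|p\|_\infty\le\lambda/16$. These three
bounds prove the inequality.
\end{proof}

\section{Orbital control and the spacetime estimate}\label{S:close}
\subsection{Passage to the energy class}\label{S:approx}
Let $V\in C([0,T],\X)$ be any solution with values in $\T$. Approximate $V(0)$ in
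$\X$ by data in $\X^2$. By Theorem~\ref{T:LWP} with $n=0$, the approximating
solutions eventually exist on $[0,T]$ and converge to $V$ in $C([0,T],\X)$. In
particular they eventually lie in $\T$. The continuation criterion with $n=2$
shows that they are regular on all of $[0,T]$.

The map $V\mapsto(\alpha,K)$ is continuous and $V([0,T])$ is compact, so the
corresponding $(\alpha,K)$ converge in $C([0,T],\mathbb R\times\X)$. By
Propositions~\ref{P:KB} and~\ref{P:virial}, $\alpha$ and $E(K)$ are therefore
constant along $V$, and
\begin{equation}\label{E:virial-integrated}
\frac\lambda8\int_0^T\|K\|_\chi^2\,dt\le\mathcal I(K(T))-\mathcal I(K(0)).
\end{equation}

\subsection{Global bounds}
\begin{proposition}[Spacetime bound]\label{P:spacetime}
If $\delta_0$ is small, the solution in Theorem~\ref{T:main} is global and stays
in $\T$. It satisfies
\begin{equation}\label{E:K-bound}
\sup_{t\ge0}\|K(t)\|_\X^2+\int_0^\infty\|K(t)\|_\chi^2\,dt\le C\delta^2,
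\end{equation}
as well as \eqref{E:main1} and \eqref{E:main2}.
\end{proposition}
\begin{proof}
By \eqref{E:K-size}, $|\alpha-\beta_0|+\|K\|_\X\le C\delta$ at time zero. The
conservation of $\alpha$ and $E$, together with \eqref{E:E-size}, extends this
bound to any interval $[0,T]$ on which the solution stays in $\T$. On such an
interval Lemma~\ref{L:recovery} gives
\[
d(V(t))\le\|\eps\|_\X+C|\beta-\alpha|+C|\alpha-\beta_0|\le C\delta.
\]
Choose $\delta_0$ so that the right side is at most $\rho/2$. By continuity the
solution never leaves $\T$. As $1-\eta$ is bounded below there, it exists for all
$t\ge0$. The symmetry $V(x,t)\mapsto V(-x,-t)$ covers negative times.

Now \eqref{E:virial-integrated} and \eqref{E:E-size} give \eqref{E:K-bound}.
Lemma~\ref{L:recovery} turns this into \eqref{E:main1}, and Lemma~\ref{L:ODE} then
gives \eqref{E:main2}.
\end{proof}

\section{Strong convergence and proof of the main theorem}\label{S:asym}
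The integrable function $\|K(t)\|_\chi^2$ tends to zero if it is uniformly
continuous. To prove that it is, we must exclude a transfer of energy to high
frequencies. Put
\[
\Gamma=k-ip_x,\qquad G_\mu=\partial_x(\partial_x+2\mu)^{-1}.
\]
The squared modulus of the symbol of $G_\mu$ is $\xi^2/(\xi^2+4\mu^2)$. Since
$G_\mu$ preserves real functions,
$\|G_\mu\Gamma\|_2^2=\|G_\mu k\|_2^2+\|G_\mu p_x\|_2^2$.

\begin{lemma}[High frequencies]\label{L:tails}
There is $\mu_0\ge2$ such that, for every solution in $\T$ and every
$\mu\ge\mu_0$,
\begin{equation}\label{E:tails}
\|G_\mu\Gamma(t)\|_2^2\le\|G_\mu\Gamma(0)\|_2^2+C\mu^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
By Section~\ref{S:approx} we may assume that the solution is regular. We keep $p$
and $k$ and solve \eqref{E:Riccati} again with an imaginary parameter. In this
proof only,
\[
\tau=\sqrt{\mu^2-1},\qquad s=i\tau,\qquad w=\mu+ip+r.
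\]
For the unknown $r\in H^1(\mathbb R;\mathbb C)$, equation \eqref{E:Riccati} reads
\begin{equation}\label{E:r}
r_x+2\mu r=\Gamma-N,\qquad N=2i(\mu-\tau)p+2ipr+r^2.
\end{equation}
Note that $\mu-\tau=(2\mu)^{-1}+O(\mu^{-3})$.

\smallskip\noindent\emph{Existence.}
Give $H^1$ the norm $\|r_x+2\mu r\|_2=(\|r_x\|_2^2+4\mu^2\|r\|_2^2)^{1/2}$. On the
unit ball of this norm,
\begin{equation}\label{E:r-size}
\|r\|_2\le(2\mu)^{-1},\qquad \|r\|_\infty\le1,\qquad \|N\|_2\le C\mu^{-1},
\end{equation}
and $r\mapsto N\in L^2$ has Lipschitz constant $C\mu^{-1}$. We may assume
$\|\Gamma\|_2\le\frac12$ by \eqref{E:K-size}. For large $\mu$, the contraction
principle gives a solution of \eqref{E:r} in this ball, depending smoothly on
$(p,k)\in\X$. Thus $r\in C^1_tH^1$, and \eqref{E:r} gives $r\in C_tH^3$.

\smallskip\noindent\emph{A conserved quantity.}
By \eqref{E:KB} and Lemma~\ref{L:Miura}, the function $\mathcal R\in H^1$
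satisfies $(\partial_x+2w)\mathcal R=0$. Pairing with $\overline{\mathcal R}$ gives
$\int\Re w\,|\mathcal R|^2=0$. As $\Re w\ge\mu-1$, we conclude that
$\mathcal R=0$. Therefore each of $p_t$, $k_t$, $w_t$, $w_{xt}$ is the $x$
derivative of an $H^1$ function. By \eqref{E:r},
\[
(2ip+r)r=k+2sp-2\mu(w-\mu)-w_x.
\]
The time derivative of the left side is integrable, and that of the right side is
the derivative of an $H^1$ function. Hence
\[
B_\mu=\Re\int(2ip+r)r\,dx
\]
is independent of time.

\smallskip\noindent\emph{Comparison with the energy.}
Substitute $2\mu r=\Gamma-r_x-N$ for the last factor in $B_\mu$ and integrate by
parts. Since $\Re\int2ip\,\Gamma=\int2pp_x=0$ and $\Gamma+2ip_x=\overline\Gamma$,
\[
2\mu B_\mu=\Re\int\overline\Gamma r-\Re\int(2ip+r)N.
\]
From \eqref{E:r} and \eqref{E:r-size} we find
\begin{align*}
\Re\int\overline\Gamma r&=2\mu\|r\|_2^2+O(\mu^{-2}),\\
-\Re\int(2ip+r)N&=\frac2\mu\|p\|_2^2+4\Re\int p^2r+O(\mu^{-2}),\\
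2\mu\Re\int p^2r&=\int kp^2+\Re\int\bigl((p^2)_x\,r-p^2N\bigr)=\int kp^2+O(\mu^{-1}).
\end{align*}
Together these give
\[
4\mu^2B_\mu=4\mu^2\|r\|_2^2+4\int(1+k)p^2+O(\mu^{-1}).
\]
On the other hand, $2E=\|\Gamma\|_2^2+4\int(1+k)p^2$, and \eqref{E:r} gives
\[
\|\Gamma\|_2^2=\|r_x\|_2^2+4\mu^2\|r\|_2^2+O(\mu^{-1}),\qquad r_x=G_\mu(\Gamma-N).
\]
Subtracting, we arrive at
\[
2E-4\mu^2B_\mu=\|G_\mu\Gamma\|_2^2+O(\mu^{-1}),
\]
uniformly in time. The left side is conserved, which proves \eqref{E:tails}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
After Lemma~\ref{L:mod} and Proposition~\ref{P:spacetime}, only the limits remain
to be proved. For a regular solution in $\T$, the system \eqref{E:KB} gives
$K_t=\dot aK_y-\partial_y(J_1,J_2)$ in the moving frame. Hence
\[
\|K(t)-K(t')\|_{H^{-1}\times H^{-2}}\le C|t-t'|.
\]
This bound passes to our solution by Section~\ref{S:approx}. Splitting at the
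frequency $|\xi|=2\mu$ and using \eqref{E:tails}, we get
\[
\|K(t)-K(t')\|_\X\le C\mu^2|t-t'|+C\|G_\mu\Gamma(0)\|_2+C\mu^{-1/2}.
\]
The last two terms tend to zero as $\mu\to\infty$, by dominated convergence. So
$K$ is uniformly continuous from $[0,\infty)$ to $\X$. It is also bounded, and
thus $\|K(t)\|_\chi^2$ is uniformly continuous. Being integrable by
\eqref{E:K-bound}, this function tends to zero.

Lemmas~\ref{L:recovery} and~\ref{L:ODE} now give
\[
\|\eps(t)\|_\chi\to0,\qquad \beta(t)\to\alpha,\qquad \dot a(t)\to2\sin\alpha.
\]
This proves \eqref{E:main3} with $\beta_\infty=\alpha$, and \eqref{E:main2} gives
$|\beta_\infty-\beta(0)|\le C\delta^2$. Local convergence to $Q_{\beta_\infty}$
follows from the continuity of $\beta\mapsto Q_\beta$. Weak convergence of $\eps$
follows from its local convergence and its boundedness in $\X$.

Finally, the reflection $(\eta,\nu)(x)\mapsto(\eta(-x),-\nu(-x))$ preserves
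\eqref{E:HGP} and \eqref{E:orth}, and replaces $(\beta,a)$ by $(-\beta,-a)$. This
gives the result for negative angles.
\end{proof}

\begin{corollary}[The limiting speed]\label{C:speed}
In Theorem~\ref{T:main}, the number $-\sin\beta_\infty$ is an eigenvalue of the
Zakharov--Shabat operator
\[
L=\begin{bmatrix}i\partial_x&-iu(0)\\ i\bar u(0)&-i\partial_x\end{bmatrix}.
\]
Moreover,
\[
\int_0^\infty\bigl(|\beta-\beta_\infty|^2+|\dot a-2\sin\beta_\infty|^2\bigr)\,dt
\le C\delta^2,
\]
and hence $a(t)=2t\sin\beta_\infty+o(\sqrt t)$.
\end{corollary}
\begin{proof}
The reflection $x\mapsto-x$ changes the sign of the spectrum of $L$, so we may
take $\beta_0>0$. Write $u(0)$ in the form \eqref{E:ansatz}, where
$s=\sin\alpha=\sin\beta_\infty$, and put
\[
\zeta=i\exp\Bigl(\frac{i\varphi}2-\int_0^xw\Bigr).
\]
This function decays exponentially, and
$\zeta_x-u(0)\bar\zeta=(ip-w+z)\zeta=is\zeta$. Thus $(\zeta,\bar\zeta)$ is an
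eigenfunction of $L$ with eigenvalue $-s$. The integral bound follows from
\eqref{E:recovery}, \eqref{E:K-bound}, and \eqref{E:main2}. A primitive of a
function in $L^2(0,\infty)$ is $o(\sqrt t)$, which gives the last claim.
\end{proof}

\end{document}
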